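\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title{Prime pairs and Liouville's signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
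\subjclass[2020]{Primary: 11N05, 11N35; Secondary: 11P32, 40E05}

\begin{abstract}
Let the members of an admissible tuple of linear forms be the vertices
of a graph. If the graph is bipartite, the parity problem prevents
sieve methods from showing that some edge has primes at both ends
infinitely often. Assuming the Elliott--Halberstam conjecture for the
primes and for Liouville's function, we prove that every other graph
has such an edge. In particular, every admissible set splits into two
parts in each of which all differences occur infinitely often as gaps
between consecutive primes. These results come from an asymptotic
formula for the prime pairs inside almost-prime tuples. It also shows
that in long tuples such pairs are on average at least as abundant as
Hardy and Littlewood predict. The main tool is an unconditional
sharpening of Bombieri's asymptotic sieve, proved by a Tauberian
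argument in a Banach algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
Let $\pi_{2r}(x)$ count the prime pairs $(p,\,p+2r)$ with $p\le x$.
The prime-pair conjecture of Hardy and Littlewood \cite{HL23} asserts
that
$$\pi_{2r}(x)\sim 2C_{2r}\,x/\log^2x,$$
with explicit constants $C_{2r}$ of mean value one. Korevaar
\cite{Ko08} studied the conjecture by Tauberian methods. From a
speculative hypothesis on the zeros of the zeta function he deduced an
\emph{abundance} of prime pairs: for every $\eps>0$ there is an $m$
with
\begin{equation}\label{eq:1.1}
\limsup_{x\to\infty}\,\frac1m\sum_{r\le m}
\frac{\pi_{2r}(x)}{x/\log^2x}>2-\eps .
\end{equation}

Most later progress has come from sieves. Goldston, Pintz and
Y{\i}ld{\i}r{\i}m \cite{GPY09} had obtained infinitely many prime gaps
of size at most $16$ under the Elliott--Halberstam conjecture (EH)
\cite{EH70}. Zhang \cite{Zh14} found bounded gaps unconditionally; for
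better bounds see \cite{Ma15}, \cite{Po14}, \cite{St26}. Under EH,
Maynard \cite{Ma15} replaced $16$ by $12$. Under the generalized
Elliott--Halberstam conjecture (GEH), which concerns arbitrary
convolutions, the Polymath project \cite{Po14} showed that every
admissible triple contains two primes infinitely often.

Such questions have a common form. Consider $k\ge2$ fixed, pairwise
non-proportional forms
$$L_i(n)=g_in+h_i,\qquad g_i,\,h_i\in\mathbb Z,\quad g_i\ge1 .$$
Let $\varpi(p)$ be the number of roots of $L_1\cdots L_k$ modulo $p$.
The tuple is \emph{admissible} if $\varpi(p)<p$ for all primes $p$,
and then
$$\fS=\prod_p\Big(1-\frac{\varpi(p)}p\Big)\Big(1-\frac1p\Big)^{-k}>0.$$
Given a graph $G$ on $\{1,\dots,k\}$, is there an edge $ij$ such that
$L_i(n)$ and $L_j(n)$ are simultaneously prime for infinitely many
$n$? The twin-prime problem is the case of one edge, and Polymath's
theorem is the case of a triangle. Brady and Tao \cite{Ta14} showed
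that Selberg's parity obstruction applies exactly when $G$ is
bipartite; cf.\ also \cite[Section 8]{Po14}. This leaves the question
whether all other graphs can be handled when the level of distribution
is optimal. To our knowledge it was open, even under GEH, already for
the pentagon.

We answer it affirmatively, under a hypothesis that involves only von
Mangoldt's function $\La$ and Liouville's function $\la$. Put
\begin{align*}
E_\La(y,q)&=\max_{t\le y}\,\max_{(a,q)=1}\,
\Big|\sum_{n\le t,\;n\equiv a\,(q)}\La(n)-\frac t{\varphi(q)}\Big|,\\
E_\la(y,q)&=\max_{t\le y}\,\max_{a}\,
\Big|\sum_{n\le t,\;n\equiv a\,(q)}\la(n)\Big| .
\end{align*}

\begin{hypothesis}[EH for $\La$ and $\la$]\label{hyp:1.1}
For every $\theta<1$ and $A>0$,
$$\sum_{q\le y^\theta}\{E_\La(y,q)+E_\la(y,q)\}\ll y/\log^Ay .$$
\end{hypothesis}

Since $\la$ is completely multiplicative, it would be equivalent to
use only reduced classes in $E_\la$. The hypothesis is a consequence
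of GEH, by Vaughan's identity; cf.\ \cite[Proposition 2.7]{Po14}.

The idea is simple. Around an odd cycle the signs $\la(L_i(n))$ cannot
alternate, so on some edge they often agree. Bombieri's asymptotic
sieve \cite{Bo76}, \cite{FI10} converts information on signs of almost
primes into information on primes. For two forms this was worked out,
under GEH, by Tao \cite{Ta16}.

The difficulty lies in the other $k-2$ forms. In order to compare
different edges one must make all forms almost prime with the same
sieve weight, of level $R^2$ say. This reduces the available level of
distribution to $x/R^K$ with $K$ about $2k$. Bombieri's argument then
controls prime factors that are large powers of $R^K$, whereas the
almost primes at hand have factors of size $R$ and less. Theorem
\ref{the:3.6} below removes this difficulty.

Our results on prime pairs are conditional on Hypothesis
\ref{hyp:1.1}. They do not give twin primes. They give the optimal
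constant of \eqref{eq:1.1} only for prime pairs that lie inside
almost-prime tuples.

\section{Sieve weights and auxiliary functions}\label{sec:2}
Throughout $x\to\infty$, $\cL=\log x$, and $\tau$ is the divisor
function. The letters $A$, $B$, $C$ denote constants, of which $A$ may
be taken arbitrarily large. We set
$$R=x^\ga,\qquad 1/\log\log x\le\ga\le1,\qquad
u(n)=\frac{\log n}{\log R}.$$
Fix a smooth real function $F$ on $\mathbb R$ with $F(u)=0$ for
$u\ge1$ and $\int_0^1F'(u)^2du=1$. The corresponding Selberg weight is
\begin{equation}\label{eq:2.1}
\nu(m)=\log R\,\Big\{\sum_{d|m}\mu(d)F(u(d))\Big\}^2
=\sum_{e|m}\xi(e).
\end{equation}
Here $\xi(e)=\log R\sum_{[d,d']=e}\mu(d)\mu(d')F(u(d))F(u(d'))$ is
supported on squarefree $e\le R^2$, and $\xi(e)\ll\cL\tau(e)^2$.

\medskip\noindent{\scshape Small primes.}
Put $w=\exp\sqrt{\cL}$, so that $u(w)\to0$. Let $\cR$ be the set of
positive integers with no prime factor less than $w$, and let
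$$V=\prod_{p<w}(1-1/p),\qquad
\cN=\{x<n\le2x:\;L_1(n)\cdots L_k(n)\in\cR\}.$$
We use the fundamental lemma of the sieve \cite[Lemma 6.3]{IK04} as
follows. Suppose that in a nonnegative sequence, the terms to be
removed by all prime factors of a squarefree $e$ have total mass
$X\delta(e)+r_e$. Here $\delta$ is a fixed multiplicative function
with $0\le\delta(p)<1$ and $\delta(p)\ll1/p$. Then the mass left
after sifting by the primes $p<w$ is
\begin{equation}\label{eq:2.2}
X\prod_{p<w}(1-\delta(p))\,\{1+\cO(e^{-1/u(w)})\}
+\cO\Big(\sum_{e\le R}|r_e|\Big),
\end{equation}
where $e$ runs over squarefree products of primes $p<w$. Note that
$e^{-1/u(w)}\ll\cL^{-A}$. In particular, for intervals
$J\subset[1,Cx]$ and for $d\in\cR$ with $d\le x/R^2$,
\begin{equation}\label{eq:2.3}
\#\{m\in J\cap\cR:\;d|m\}=|J|V/d+\cO(x\cL^{-A}/d).
\end{equation}

\medskip\noindent{\scshape Euler products.}
In all Dirichlet convolutions the functions are restricted to $\cR$.
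For such functions write
$$\|\al\|_1=\sum_{n\in\cR}\frac{|\al(n)|}n,\qquad
\fm(\al)=\sum_{n\in\cR}\frac{\la(n)\al(n)}n .$$
The norm is submultiplicative and
$\fm(\al*\be)=\fm(\al)\fm(\be)$. An expression such as $\phi(u)$ or
$\mu e^{-su}$ in a convolution stands for the function
$n\mapsto\phi(u(n))$ or $n\mapsto\mu(n)e^{-su(n)}$.

Let $\Psi$ be the space of continuous functions $\psi$ on $[0,\infty)$
with $\psi(u)\ll\min(u,e^{-u/8})$. The estimates of Chebyshev and
Mertens give
\begin{equation}\label{eq:2.4}
\sum_{p\ge w}\frac{\psi(u(p))}p\to
I(\psi)\stackrel{\rm def}{=}\int_0^\infty\psi(u)\frac{du}u
\qquad(\psi\in\Psi),
\end{equation}
and, uniformly for $T\ge2$,
\begin{equation}\label{eq:2.5}
\sum_p\frac{e^{-u(p)/8}\min\{1,Tu(p)\}}p\le\log T+\cO(1).
\end{equation}

Let $s_j=1/8+it_j$ for $j=1,2,3$. Denote by $\eta_{s_1,s_2}$ the
multiplicative function, supported on squarefree numbers, whose value
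at $p$ is $e^{-s_1u}+e^{-s_2u}-e^{-(s_1+s_2)u}$ with $u=u(p)$. We
need the multiplicative functions
$$f_{s_1,s_3}=e^{-s_1u}*\mu e^{-s_3u},\qquad
f_{s_1,s_2,s_3}=\eta_{s_1,s_2}*\mu e^{-s_3u}.$$
Their values at prime powers are bounded by $4$. Their values at
primes are $\psi(u(p))$, where respectively
$$\psi=e^{-s_1u}-e^{-s_3u},\qquad
\psi=e^{-s_1u}-e^{-s_3u}+e^{-s_2u}(1-e^{-s_1u}).$$
By Frullani's integral one has, in the same order,
\begin{equation}\label{eq:2.6}
e^{-I(\psi)}=\frac{s_1}{s_3},\qquad
e^{-I(\psi)}=\frac{s_1s_2}{(s_1+s_2)s_3}.
\end{equation}
Let $T=2+\sum|t_j|$, the sum being over the variables that occur. In
both cases $|\psi(u)|\le4e^{-u/8}\min(1,Tu)$. Hence by \eqref{eq:2.5}
both functions satisfy
\begin{equation}\label{eq:2.7}
\|f\|_1\ll T^4\qquad\mbox{uniformly in }x .
\end{equation}

Let $\cS$ be the space of smooth functions $\phi$ on $[-1,\infty)$
with $\phi^{(j)}(u)\ll e^{-u/2}$ for $0\le j\le6$. We give it the norm
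$$\|\phi\|_{\cS}=\max_{j\le6}\,\sup_u\,e^{u/4}|\phi^{(j)}(u)| .$$
Cut off $e^{u/8}\phi(u)$ smoothly near $u=-1$ and apply Fourier
inversion. This gives, for $u\ge0$,
\begin{equation}\label{eq:2.8}
\phi(u)=\int_{\mathbb R}\hat\phi(t)e^{-(1/8+it)u}dt,\qquad
\hat\phi(t)\ll\|\phi\|_{\cS}(1+|t|)^{-6}.
\end{equation}
The function $\hat F$ decreases faster than any power. We set
\begin{equation}\label{eq:2.9}
\eta\stackrel{\rm def}{=}\mu\xi
=\log R\iint\hat F(t_1)\hat F(t_2)\,\eta_{s_1,s_2}\,dt_1dt_2 .
\end{equation}

The next two results are standard in substance; cf.\
\cite[Section 4]{Po14}.

\begin{proposition}\label{prop:2.1}
The number $M=\sum_{e\in\cR}\xi(e)/e$ satisfies $MV\to1$.
\end{proposition}
\begin{proof}
One has $M=\fm(\eta)$. Take $s_3=1/8$. Comparison with the Euler
product for $\zeta$ gives
$$\fm(\mu e^{-s_3u})=\prod_{p\ge w}\big(1+p^{-1-s_3/\log R}\big)
\sim V(\log R)/s_3,$$
because $u(w)\to0$. By \eqref{eq:2.4},
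$\fm(f_{s_1,s_2,s_3})\to e^{-I(\psi)}$. Convolve \eqref{eq:2.9} with
$\mu e^{-s_3u}$ and apply $\fm$. Then \eqref{eq:2.6}, \eqref{eq:2.7}
and dominated convergence show that
$$MV\to\iint\hat F(t_1)\hat F(t_2)\frac{s_1s_2}{s_1+s_2}\,dt_1dt_2
=\int_0^\infty F'(u)^2du=1.\qedhere$$
\end{proof}

From now on we abbreviate $L_l(n)$ to $L_l$ inside sums.

\begin{lemma}\label{lem:2.2}
For an admissible tuple and $i\ne j$, the integers $n\in(x,2x]$
outside $\cN$ contribute $o(x)$ to each of the sums
$$\sum_n\prod_l\nu(L_l),\qquad
\sum_n\La(L_i)\La(L_j)\prod_{l\ne i,j}\nu(L_l).$$
Furthermore
\begin{equation}\label{eq:2.10}
\sum_{x<n\le2x}\La(L_i)\La(L_j)\prod_{l\ne i,j}\nu(L_l)^2
\ll x(\log R)^{k-2}.
\end{equation}
\end{lemma}
\begin{proof}
We use a special case of the theorem of Nair and Tenenbaum
\cite{NT98}. If $f_1,\dots,f_k$ are multiplicative, with values in
$[0,16]$ at all prime powers, then
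\begin{equation}\label{eq:2.11}
\sum_{x<n\le2x}\prod_lf_l(L_l)\ll
x\prod_l\exp\Big\{\sum_{p\le x}\frac{f_l(p)-1}p\Big\},
\end{equation}
with a constant that depends only on the forms.

Proper prime powers $L_i$ or $L_j$ contribute $\cO(x^{2/3})$ to our
sums. On large primes, $\La$ is at most $2\cL$ times the indicator of
the integers with no prime factor below $\sqrt x$. For that indicator
the exponential in \eqref{eq:2.11} is $\cO(1/\cL)$.

Define a multiplicative function $\kappa_t$ by
$\kappa_t(p^r)=\min\{2,(1+|t|)u(p)\}$ for $p\le R$ and
$\kappa_t(p^r)=1$ for $p>R$. Only primes $p\le R$ matter in
\eqref{eq:2.1}. Hence \eqref{eq:2.8} and H\"older's inequality give
$$\nu(m)^v\ll(\log R)^v\int|\hat F(t)|\,\kappa_t(m)^{2v}dt
\qquad(v=1,2).$$
For $\kappa_t^{2v}$ the exponential in \eqref{eq:2.11} is
$\cO\{(1+|t|)^{16}/\log R\}$. This proves \eqref{eq:2.10}.

If $m\notin\cR$, then
$\kappa_t(m)^2\le(1+|t|)u(w)\kappa^*_t(m)$. Here $\kappa_t^*$ is
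multiplicative, and $\kappa^*_t(p^r)$ equals $2\kappa_t(p)$ for $p<w$
and $\kappa_t(p)^2$ otherwise. It obeys the same estimate as
$\kappa_t^2$. Thus the $n\notin\cN$ contribute $\cO(u(w)x)=o(x)$.
\end{proof}

\section{Results}\label{sec:3}
Assume Hypothesis \ref{hyp:1.1}. For every integer $j\ge2$ there is an
$x_j$ such that
$$\sum_{q\le x^{1-1/j}}\{E_\La(jx,q)+E_\la(jx,q)\}\le x\cL^{-j}
\qquad(x\ge x_j).$$
We may suppose that $x_j$ increases and that $\log\log x_j\ge j$. Put
$\ga_0(x)=1/j$ on $[x_j,x_{j+1})$. We say that $\ga=\ga(x)$
\emph{tends to zero slowly} if $\ga\to0$ and $\ga\ge\ga_0$. In that
case, for all $A$, $B$, $C$,
\begin{equation}\label{eq:3.1}
\sum_{q\le x/R}\tau(q)^B\{E_\La(Cx,q)+E_\la(Cx,q)\}\ll x\cL^{-A}.
\end{equation}
The divisor factor has been inserted by Cauchy's inequality and the
trivial bounds $E_\La,\,E_\la\ll x\cL/q$.

For an admissible tuple and $i\ne j$ define
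\begin{align*}
S_{ij}&=\frac1{\fS x}\sum_{x<n\le2x}\La(L_i)\La(L_j)
\prod_{l\ne i,j}\nu(L_l),\\
\be_{ij}&=\frac1{\fS x}\sum_{x<n\le2x}\la(L_i)\la(L_j)
\prod_{l=1}^k\nu(L_l).
\end{align*}
The Hardy--Littlewood prediction is $S_{ij}\to1$. It is essential that
the weight in $\be_{ij}$ is the same for all pairs $i,j$.

\begin{theorem}\label{the:3.1}
Assume Hypothesis \ref{hyp:1.1} and let $\ga$ tend to zero slowly.
Then for every admissible tuple one has
$\sum_{x<n\le2x}\prod_l\nu(L_l)\sim\fS x$, and
\begin{equation}\label{eq:3.2}
S_{ij}=1+\be_{ij}+o(1)\qquad\mbox{for all }i\ne j .
\end{equation}
\end{theorem}

Thus the relative errors $S_{ij}-1$ are asymptotically the
correlations of $k$ random signs on one probability space.

\begin{corollary}[Abundance]\label{cor:3.2}
Under the same assumptions, for any real constants $c_{ij}$,
\begin{equation}\label{eq:3.3}
\liminf_{x\to\infty}\,\sum_{i<j}c_{ij}S_{ij}\ge
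\min_{\eps\in\{\pm1\}^k}\,\sum_{i<j}c_{ij}(1+\eps_i\eps_j).
\end{equation}
In particular
\begin{equation}\label{eq:3.4}
\liminf_{x\to\infty}\,\binom k2^{-1}\sum_{i<j}S_{ij}\ge1-\frac1{k-1}.
\end{equation}
\end{corollary}

For large $k$, \eqref{eq:3.4} is a weighted counterpart of
\eqref{eq:1.1}. Our main result follows from \eqref{eq:3.3} for an odd
cycle. Let $\pi^*_{ij}(x)$ be the number of $n\in(x,2x]$ for which
$L_i(n)$ and $L_j(n)$ are prime while the other $k-2$ forms are
composite.

\begin{theorem}\label{the:3.3}
Assume Hypothesis \ref{hyp:1.1}. Let $L_1,\dots,L_k$ be admissible and
let $G$ be any graph on $\{1,\dots,k\}$ that is not bipartite. Then
$$\frac{\log^kx}x\sum_{ij\in G}\pi^*_{ij}(x)\to\infty
\qquad\mbox{as }x\to\infty .$$
In particular, some edge of $G$ has primes at both ends for infinitely
many $n$.
\end{theorem}

\smallskip\noindent{\scshape Two applications.}
A \emph{de Polignac number} is an integer that occurs infinitely often
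as the difference of consecutive primes. Conjecturally every positive
even number is one; Pintz \cite{Pi16} proved that they have positive
lower density. A set of integers is admissible if it misses a residue
class modulo every prime.

\begin{corollary}\label{cor:3.4}
Assume Hypothesis \ref{hyp:1.1}. Every admissible set, finite or
infinite, is the union of two sets in each of which all positive
differences are de Polignac numbers.

In particular, let $a$, $b$ be coprime positive integers with $a+b$
odd, and let $g\ge1$ be divisible by all primes $p\le a+b$. Then $ga$
or $gb$ is a de Polignac number.
\end{corollary}

For example, the pentagon shows that $60$ or $90$ is a de Polignac
number. Next we consider the conjecture of Schinzel and Sierpi\'nski
\cite{SS58} that every positive rational is a quotient of shifted
primes.

\begin{corollary}\label{cor:3.5}
Assume Hypothesis \ref{hyp:1.1}. There is a homomorphism $\omega$ from
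the multiplicative group of positive rationals to the unit circle with
the following property. Every $r$ with $\omega(r)\ne-1$ equals
$(p+1)/(p'+1)$ for infinitely many pairs of primes $p,\,p'$.
\end{corollary}

\smallskip\noindent{\scshape The asymptotic sieve.}
Everything rests on the following unconditional theorem. Its point is
that $K$ may be arbitrarily large.

\begin{theorem}\label{the:3.6}
Let $\ga\to0$ with $\ga\ge1/\log\log x$, and fix $K\ge2$. Let
$J\subset[x/C,Cx]$ be an interval and let $b_m$ be the indicator of
$J\cap\cR$. Suppose that $a_m\ge0$ is supported on $J\cap\cR$, that
$\sum a_m^2\ll x\cL^{\cO(1)}$, and that for all $A$ and $B$,
\begin{equation}\label{eq:3.5}
\sum_{d\in\cR,\;d\le x/R^K}\tau(d)^B\max_t\,
\Big|\sum_{m\le t,\;d|m}(a_m-b_m)\Big|\ll x\cL^{-A}.
\end{equation}
Then
$$\sum_m(a_m-b_m)\{\La(m)+\la(m)\nu(m)\}=o(x).$$
\end{theorem}

\begin{remark}\label{rem:3.7}
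The usual heuristic for the parity problem indicates that
\eqref{eq:3.3} cannot be improved by sieve methods. Give $n$ the
weight $\prod_{l\ge2}\{1+\eps_1\eps_l\la(L_1)\la(L_l)\}$. One expects
this to preserve the distribution estimates used below, and to change
the limit of $S_{ij}$ to $1+\eps_i\eps_j$. For a bipartite graph one
can choose $\eps$ so that the weight vanishes whenever an edge has
primes at both ends \cite{Ta14}. This remark is not used in the
proofs.
\end{remark}

\section{A Tauberian lemma for Banach algebras}\label{sec:4}
The following lemma combines three classical devices: Landau's use of
nonnegative coefficients, Gelfand's criterion for invertibility (as in
his proof of Wiener's lemma), and a Phragm\'en--Lindel\"of argument of
Gelfand--Hille type.

\begin{lemma}\label{lem:4.1}
Let $H_1,H_2,\dots$ be elements of a commutative complex Banach
algebra with unit, such that
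\begin{equation}\label{eq:4.1}
\|\exp(-tH_j)\|\le1\qquad(t\ge0,\;j\ge1).
\end{equation}
Suppose that $H(\si)=\sum_{j\ge1}H_j\si^j$ converges near $\si=0$.
Suppose also that $\exp H(\si)$ agrees there with an entire function
$E(\si)$ for which $\|E(\si)\|\le Ce^{C|\si|}$. Then $H_3=0$.
\end{lemma}
\begin{proof}
Take any character of the algebra, and let $z_j$ and $f(\si)$ be its
values at $H_j$ and $E(\si)$. By \eqref{eq:4.1}, ${\rm Re}\,z_j\ge0$.
Near the origin
\begin{equation}\label{eq:4.2}
f(\si)\overline{f(\bar\si)}
=\exp\Big\{\sum_j2({\rm Re}\,z_j)\si^j\Big\}.
\end{equation}
The coefficient of $\si^j$ on the right is at least
$2\,{\rm Re}\,z_j$, and the left-hand side is entire. Hence the series
in the exponent converges everywhere, and \eqref{eq:4.2} holds for all
$\si$. Thus $f$ has no zeros. Being of exponential type, it equals
$e^{z_1\si}$, so that $z_3=0$.

Since the character was arbitrary, $H_3$ has spectral radius zero and
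$E(\si)$ is invertible for every $\si$. Therefore $H'=E^{-1}E'$ is
entire. It follows that the series $H(\si)$ converges everywhere and
that $E=\exp H$. For $\si>0$ we can now write
$$\exp(\si^3H_3)=E(\si)\lim_{n\to\infty}
\prod_{j\le n,\;j\ne3}\exp(-\si^jH_j).$$
By \eqref{eq:4.1} this element has norm at most $Ce^{C\si}$.

Let $v(t)$ be the value of a bounded linear functional at
$\exp(tH_3)$. Because the spectral radius is zero, $v$ is entire of
exponential type zero. It is bounded for $t\le0$, and it is
$\cO\{\exp(Ct^{1/3})\}$ for $t\ge0$. Let $\eps>0$. In the closed upper
or lower half-plane take the branch of $t^{1/2}$ with nonnegative real
part. Then $v(t)\exp(-\eps t^{1/2})$ is of type zero there and bounded
on the real axis. By the Phragm\'en--Lindel\"of principle it is
bounded in the half-plane.

Consequently $v(-z^2)$ is an entire function of $z$ of exponential
type zero. It is bounded on the real axis, hence constant. Thus
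$v'(0)=0$ for every functional, which means that $H_3=0$.
\end{proof}

\section{The algebra of short convolutions}\label{sec:5}
In this section and the next the assumptions of Theorem \ref{the:3.6}
are in force. We may let $x$ run through a sequence. Put
$$\langle G\rangle=\frac1x\sum_m(a_m-b_m)G(m),\qquad
T_1=\La=\mu*\log,\qquad T_2=\mu*\eta .$$
For squarefree $m\in\cR$ one has $T_2(m)=\la(m)\nu(m)$.

Call a function $\al$ on $\cR$, depending on $x$, \emph{tame} if
$\al(n)\ll\{\cL\tau(n)\}^B$ for some constant $B$. Call it
\emph{short} if moreover it is supported on $n\le R^B=x^{o(1)}$. Both
classes are closed under convolution. We fix a smooth function $\chi$
with $\chi(u)=1$ for $u\le K+1$ and $\chi(u)=0$ for $u\ge K+2$.

\begin{lemma}\label{lem:5.1}
{\rm(i)} Let $\al$ be tame, and let $\phi$ be a fixed Lipschitz
function that vanishes on $[0,K+1]$. Then
$\langle\al*\phi(u)\rangle=o(1)$.

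{\rm(ii)} If $G$ is tame and vanishes on squarefree numbers, then
$\sum(a_m+b_m)|G(m)|=o(x)$.
\end{lemma}
\begin{proof}
(i) If $m=de\in J$ and $\phi(u(e))\ne0$, then
$d\le Cx/R^{K+1}\le x/R^K$. On $[1,Cx]$ the supremum and the variation
of $\phi(u(e))$ are $\cO(\cL)$. Now use partial summation and
\eqref{eq:3.5}.

(ii) Only $\cO(x/w)$ elements of $J\cap\cR$ fail to be squarefree.
Apply H\"older's inequality together with
$\sum a_m^2+\sum_{m\in J\cap\cR}|G(m)|^4\ll x\cL^{\cO(1)}$.
\end{proof}

By part (ii) it suffices to prove that
\begin{equation}\label{eq:5.1}
\langle T_1\rangle+\langle T_2\rangle=o(1).
\end{equation}
The positivity of $a_m$ is used in the next lemma.

\begin{lemma}\label{lem:5.2}
There is a constant $C_0$ such that for every short $\al$,
$$|\langle\al*T_r\rangle|\le C_0\|\al\|_1+o(1)\qquad(r=1,2).$$
\end{lemma}
\begin{proof}
By Lemma \ref{lem:5.1}(ii),
$$|\langle\al*T_2\rangle|\le
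\frac1x\sum_m(a_m+b_m)(|\al|*\nu)(m)+o(1).$$
Here $|\al|*\nu=(|\al|*\xi)*1$, and $|\al|*\xi$ is tame and supported
below $x^{1/2}$. By \eqref{eq:3.5} and \eqref{eq:2.3} the sum over $m$
is $2|J|VM\|\al\|_1+o(x)$. Now apply Proposition \ref{prop:2.1}.

For $T_1$, proper prime powers may again be discarded. The remaining
primes $p$ in the convolution exceed $x^{1/2}$. Thus
$\La(p)\ll\nu^*(p)$, where $\nu^*$ is the weight \eqref{eq:2.1} with
$x^{1/10}$ in place of $R$ and with a function $F$ such that
$F(0)\ne0$. The preceding argument applies to $\nu^*$.
\end{proof}

Consider the families $\al=(\al_x)$ for which $\|\al_x\|_1$ is
bounded, modulo those for which $\|\al_x\|_1\to0$. Under convolution
they form a commutative Banach algebra with unit, with norm
$$\|\al\|=\limsup_{x\to\infty}\|\al_x\|_1 .$$
Let $\cA$ be the closure in this algebra of the short families of
bounded norm. We identify scalars with multiples of the unit of $\cA$.
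By Lemma \ref{lem:5.2} the formula
$$\Theta(\al)=\max_{r=1,2}\,\limsup_{x\to\infty}\,
|\langle\al*T_r\rangle|\qquad(\al\mbox{ short})$$
extends to a continuous seminorm on $\cA$. Hence
$$\cI=\{\al\in\cA:\;\Theta(\al*\be)=0\mbox{ for all }\be\in\cA\}$$
is a closed ideal. In its definition it suffices to take $\be$ short.
We write $\equiv$ for congruence modulo $\cI$.

\medskip\noindent{\scshape Elements supported on primes.}
For $\psi\in\Psi$ let $P(\psi)$ have the value $\psi(u(p))$ at primes
$p\ge w$ and the value $0$ elsewhere. By \eqref{eq:2.4},
$\|P(\psi)\|=I(|\psi|)$. Truncation of $\psi$ shows that
$P(\psi)\in\cA$. Put
$$D(\psi)=I(\psi)+P(\psi).$$
Then $\|D(\psi)\|\le2I(|\psi|)$. For $\psi\ge0$ and $t\ge0$,
\begin{equation}\label{eq:5.2}
\|\exp\{-tD(\psi)\}\|\le e^{-tI(\psi)}e^{t\|P(\psi)\|}=1 .
\end{equation}
If $f$ is multiplicative and bounded on prime powers, with
$f(p)=\psi(u(p))$, then in $\cA$
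\begin{equation}\label{eq:5.3}
f=\exp P(\psi).
\end{equation}
Indeed, the Euler factor of $f*\exp\{-P(\psi)\}$ at $p\ge w$ differs
from the unit by a function of norm $\cO(1/p^2)$.

\medskip\noindent{\scshape Elements of the ideal.}
For $\phi,\rho\in\cS$ define
\begin{equation}\label{eq:5.4}
W(\phi,\rho)=\phi(u)*\mu\rho(u)
=\iint\hat\phi(t_1)\hat\rho(t_3)f_{s_1,s_3}\,dt_1dt_3 .
\end{equation}
The two factors need not have bounded norm. However, \eqref{eq:2.7}
and \eqref{eq:2.8} give
\begin{equation}\label{eq:5.5}
\|W(\phi,\rho)\|\ll\|\phi\|_{\cS}\|\rho\|_{\cS}.
\end{equation}
As $Y\to\infty$ the function $\phi(u)\chi(u/Y)$ tends to $\phi$ in
$\cS$. Hence $W(\phi,\rho)\in\cA$.

\begin{lemma}\label{lem:5.3}
If $\phi$ is constant on $[0,K+1]$, then $W(\phi,\rho)\in\cI$.
\end{lemma}
\begin{proof}
By the truncation just described we may suppose that $\phi$ and $\rho$
have compact support. Let $\be$ be short. Then $\al=\be*\mu\rho(u)$ is
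short. Let $\mathbf 1$ be the constant function on $\cR$. Lemma
\ref{lem:5.1}(i), applied to $\phi-\phi(0)$, shows that
$$\langle W(\phi,\rho)*\be*T_r\rangle
=\phi(0)\,\langle\al*\mathbf 1*T_r\rangle+o(1).$$
For $r=2$ the function $\al*\mathbf 1*T_2=\al*\eta$ is short, so it
vanishes on $J$. For $r=1$ we use Chebyshev's identity
$\mathbf 1*\La=\log$. Since $\al$ is short, on $J$ one has
$$\al*\log=(\log R)\,\al*\{u(1-\chi(u))\}.$$
Thus Lemma \ref{lem:5.1}(i) applies once more.
\end{proof}

\section{Proof of Theorem \ref{the:3.6}}\label{sec:6}
If $\cI=\cA$, then $\Theta$ vanishes on the unit and \eqref{eq:5.1}
holds. We therefore suppose that $\cA/\cI\ne0$.

The next proposition says that the insertion of one prime factor of
size $R^u$ reverses the sign of the error terms, however small the
fixed number $u$ may be. A related phenomenon is known for exceptional
characters, which mimic $\la$ also at primes well below the conductor;
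cf.\ \cite{TT22}.

\begin{proposition}\label{prop:6.1}
For every $\psi\in\Psi$ one has $P(\psi)\equiv-I(\psi)$.
\end{proposition}
\begin{proof}
(i) Put $H_j=D(u^je^{-u})/j!$, so that $\|H_j\|\le2/j$. By
\eqref{eq:5.2} these elements satisfy \eqref{eq:4.1}, and so do their
images in $\cA/\cI$. For $|\si|<1/2$,
$$\sum_{j\ge1}H_j\si^j=D(\psi_\si),\qquad
\psi_\si=e^{-(1-\si)u}-e^{-u},\qquad I(\psi_\si)=-\log(1-\si).$$
Hence by \eqref{eq:5.3},
$$\exp\Big(\sum_jH_j\si^j\Big)
=\frac1{1-\si}\,W\big(e^{-(1-\si)u},e^{-u}\big).$$
Now set
$$\phi_\si(u)=\chi(u)\,\frac{e^{-(1-\si)u}-1}{1-\si}
=-\chi(u)\int_0^ue^{-(1-\si)v}dv .$$
For $|\si|<1/2$ the difference $e^{-(1-\si)u}/(1-\si)-\phi_\si(u)$
belongs to $\cS$ and is constant on $[0,K+1]$. Thus by Lemma
\ref{lem:5.3},
$$\exp\Big(\sum_jH_j\si^j\Big)\equiv
E(\si)\stackrel{\rm def}{=}W(\phi_\si,e^{-u}).$$
Since $\chi$ vanishes for $u\ge K+2$, the coefficient of $\si^n$ in
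$\phi_\si$ has norm $\cO(C^n/n!)$ in $\cS$. By \eqref{eq:5.5},
$E(\si)$ is entire of exponential type. Lemma \ref{lem:4.1}, applied
in $\cA/\cI$, now gives
\begin{equation}\label{eq:6.1}
D(u^3e^{-u})\equiv0 .
\end{equation}

(ii) We pass to general $\psi$ by an argument of Choquet--Deny type
\cite{CD60}. By linearity and continuity we may suppose that
$\psi\ge0$, that $I(\psi)=1$, and that $\psi$ has compact support in
$(0,\infty)$. Choose $\eps>0$ with $\psi_1=u^3e^{-u}-\eps\psi\ge0$. By
\eqref{eq:6.1}, for every $t>0$,
$$D(\psi)\equiv D(\psi)*\exp\{-tD(\psi)\}*\exp\{-(t/\eps)D(\psi_1)\}.$$
The last factor has norm at most $1$ by \eqref{eq:5.2}. Write
$D(\psi)=1-X$, where $X=-P(\psi)$ has norm $1$. With
$p_n=e^{-t}t^n/n!$ and $p_{-1}=0$,
$$D(\psi)*\exp\{-tD(\psi)\}=\sum_{n\ge0}(p_n-p_{n-1})X^n .$$
The sequence $p_n$ is unimodal, so this element has norm at most
$2\max_np_n$. That bound tends to zero as $t\to\infty$. Therefore
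$D(\psi)\in\cI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:3.6}]
By \eqref{eq:5.3}, Proposition \ref{prop:6.1} and \eqref{eq:2.6},
\begin{equation}\label{eq:6.2}
f_{s_1,s_3}\equiv\frac{s_1}{s_3},\qquad
f_{s_1,s_2,s_3}\equiv\frac{s_1s_2}{(s_1+s_2)s_3}.
\end{equation}
These congruences may be integrated against the transforms in
\eqref{eq:2.8}. Indeed, $\|f-\exp P(\psi)\|_1\ll T^4/w$, while
$\exp P(\psi)$ has norm $\cO(T^4)$ and depends continuously on the
$t_j$, uniformly in $x$. Thus the integrals formed for each $x$
represent the corresponding integrals in $\cA$.

Fix $\rho\in\cS$ with compact support and $\int_0^\infty\rho(u)du=1$.
Then $\int\hat\rho(t_3)s_3^{-1}dt_3=1$. Take $\phi(u)=u\chi(u)$, so
that $\int\hat\phi(t_1)s_1dt_1=-\phi'(0)=-1$. From \eqref{eq:5.4},
\eqref{eq:2.9} and \eqref{eq:6.2} we obtain
\begin{equation}\label{eq:6.3}
W(\phi,\rho)\equiv-1,\qquad
Z\stackrel{\rm def}{=}\frac{\eta*\mu\rho(u)}{\log R}
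\equiv\int_0^\infty F'(u)^2du=1 .
\end{equation}
Both families are short and of bounded norm.

Since $T_1*\eta=\mu*\log*\eta=T_2*\log$, there is an exact identity
$$Z*T_1=T_2*u*\mu\rho(u).$$
By Lemma \ref{lem:5.1}(i) we may replace $u$ by $u\chi(u)$ inside
$\langle\,\cdot\,\rangle$. This gives
$$\langle Z*T_1\rangle=\langle W(\phi,\rho)*T_2\rangle+o(1).$$
By \eqref{eq:6.3} the left-hand side is $\langle T_1\rangle+o(1)$ and
the right-hand side is $-\langle T_2\rangle+o(1)$. This proves
\eqref{eq:5.1}.
\end{proof}

\section{Proofs for the results on prime pairs}\label{sec:7}
We now assume Hypothesis \ref{hyp:1.1} and let $\ga$ tend to zero
slowly. Fix an admissible tuple and $i\ne j$. Put
$$U=\prod_{p<w}\Big(1-\frac{\varpi(p)}p\Big)\sim\fS V^k,\qquad
J=(L_j(x),L_j(2x)].$$

\begin{proposition}\label{prop:7.1}
Let $f$ be one of the nonnegative functions $\La$, $\nu$,
$(1+\la)\nu$. There is a number $\kappa\sim\fS/g_j$ with the following
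property. Set
$$a_m=\frac1\kappa\,f(L_i(n))\prod_{l\ne i,j}\nu(L_l(n))
\quad\mbox{if }m=L_j(n)\mbox{ with }n\in\cN,$$
and $a_m=0$ otherwise. Then $a_m$ satisfies the assumptions of Theorem
\ref{the:3.6} with $K=2k+1$.
\end{proposition}
\begin{proof}
The bound for $\sum a_m^2$ follows from $\nu\ll\cL\tau^2$ and
H\"older's inequality. For \eqref{eq:3.5} take $d\in\cR$ with
$d\le x/R^K$, and $x<t\le2x$. We have to evaluate
$$N(d,t)=\sum_{n\in\cN,\;n\le t,\;d|L_j}f(L_i)\prod_{l\ne i,j}\nu(L_l).$$

Expand each factor $\nu(L_l)$ as $\sum_{e_l|L_l}\xi(e_l)$ with
$e_l\in\cR$. This includes the factor with $l=i$ when $f\ne\La$. For
large $x$, modulo each prime $p\ge w$ the forms have one root each and
these roots are distinct. Hence only pairwise coprime $d$ and $e_l$
contribute. They confine $n$ to one class modulo
$$Q=d\prod_le_l\le xR^{2k-2-K}=x/R^3 .$$
In this class we detect $n\in\cN$ by \eqref{eq:2.2}. A squarefree
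$e\le R$ composed of primes $p<w$ divides $L_1\cdots L_k$ on at most
$\tau(e)^k$ classes modulo $e$. On each of the resulting classes
modulo $Qe$, the value $L_i(n)$ runs through a progression of modulus
$$q=g_iQe\le x/R .$$

Suppose first that $f=\nu$ or $f=(1+\la)\nu$. We sift the sequence $1$
or $1+\la(L_i(n))$, with
$$X=(t-x)/Q,\qquad\delta(p)=\varpi(p)/p,\qquad
r_e\ll\tau(e)^k\{1+E_\la(Cx,q)\}.$$
The main term in \eqref{eq:2.2} is $(t-x)U/Q$.

Suppose next that $f=\La$. Then $L_i(n)$ is prime to $g_iQ$. We sift
the sequence $\La(L_i(n))$, with the powers of primes $p<w$ omitted.
Here
$$X=\frac{g_i(t-x)}{\varphi(g_i)\varphi(Q)},\qquad
r_e\ll\tau(e)^k\{w\cL^2+E_\La(Cx,q)\}.$$
The density is $\delta(p)=(\varpi(p)-1)/(p-1)$ for $p\nmid g_i$, and
$\delta(p)=\varpi(p)/p$ for $p|g_i$. The main term in \eqref{eq:2.2}
is $(t-x)U/\{V\varphi(Q)\}$.

In both cases a given $q$ arises from $\tau(q)^{\cO(1)}$ choices of
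$d$, $e_l$ and $e$. Thus by \eqref{eq:3.1} the remainders $r_e$
contribute $\cO(x\cL^{-A})$ in total, even after weighting by
$\tau(d)^B\prod|\xi(e_l)|$ and maximizing over $t$.

In the main terms one has $Q/\varphi(Q)=1+\cO(\cL/w)$ and
$\sum|\xi(e_l)|/e_l\ll\cL^{\cO(1)}$. Since every common prime factor
would be at least $w$, dropping the coprimality conditions changes
$\sum\prod_l\xi(e_l)/e_l$ by $\cO(\cL^{\cO(1)}/w)$. Apart from the
remainders just estimated we therefore have
$$N(d,t)=(t-x)UM^*/d+\cO(x\cL^{-A}/d).$$
Here $M^*=M^{k-2}/V$ if $f=\La$, and $M^*=M^{k-1}$ otherwise. By
\eqref{eq:2.3} the corresponding sum of $b_m$, over $m\le L_j(t)$, is
$g_j(t-x)V/d+\cO(x\cL^{-A}/d)$. So \eqref{eq:3.5} holds with
$\kappa=UM^*/(g_jV)$. By Proposition \ref{prop:2.1},
$\kappa\sim\fS/g_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:3.1}]
Define the bilinear expression
$$S(f,f')=\frac1{\fS x}\sum_{n\in\cN}f(L_i)f'(L_j)
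\prod_{l\ne i,j}\nu(L_l).$$
For the three functions $f$ of Proposition \ref{prop:7.1},
$$S(f,f')=\frac{1+o(1)}{|J|}\sum_ma_mf'(m).$$
Take $f'=\nu=\xi*\mathbf 1$. By \eqref{eq:3.5} and \eqref{eq:2.3} the
sum is $|J|VM+o(x)$. Hence
\begin{equation}\label{eq:7.1}
S(\La,\nu)\to1,\qquad S(\nu,\nu)\to1,\qquad S(\la\nu,\nu)\to0 .
\end{equation}
Next take $f'=\La+\la\nu$. By Theorem \ref{the:3.6} the sum is
$\sum b_mf'(m)+o(x)$. This main term is $\cO(x)$ and does not depend
on $f$. Taking differences we find that
\begin{equation}\label{eq:7.2}
S(\La-\nu,\,\La+\la\nu)\to0,\qquad S(\la\nu,\,\La+\la\nu)\to0 .
\end{equation}

The roles of $i$ and $j$ may be exchanged, so \eqref{eq:7.1} and
\eqref{eq:7.2} also hold with the arguments of $S$ reversed. It
follows that
\begin{align*}
S(\La,\La)+S(\La,\la\nu)&=S(\nu,\La)+S(\nu,\la\nu)+o(1)=1+o(1),\\
S(\la\nu,\la\nu)+S(\La,\la\nu)&=o(1).
\end{align*}
Subtraction gives $S(\La,\La)=1+S(\la\nu,\la\nu)+o(1)$. By Lemma
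\ref{lem:2.2} the restriction to $\cN$ may be removed, both here and
in $S(\nu,\nu)\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3.2}]
For every $n$ the number
$\sum_{i<j}c_{ij}\{1+\la(L_i)\la(L_j)\}$ is at least the minimum in
\eqref{eq:3.3}. Multiply by $\prod_l\nu(L_l)/(\fS x)$, sum over $n$
and apply Theorem \ref{the:3.1}. For \eqref{eq:3.4} observe that
$2\sum_{i<j}\eps_i\eps_j=(\sum\eps_i)^2-k\ge-k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:3.3}]
Choose $F$ with $F(0)=0$. Then $\nu$ vanishes on all primes greater
than $R$. Since $G$ is not bipartite, every choice of signs $\eps$ has
an edge with $\eps_i=\eps_j$. Hence by \eqref{eq:3.3},
$$\sum_{ij\in G}S_{ij}\ge2+o(1).$$
For every large $x$ there is thus an edge with $S_{ij}\gg1$.

Proper prime powers $L_i$ or $L_j$ contribute $o(1)$ to $S_{ij}$. All
other contributing $n$ are counted by $\pi^*_{ij}(x)$. Cauchy's
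inequality and \eqref{eq:2.10} now give
$$x^2\ll\cL^2\pi^*_{ij}(x)\cdot x(\log R)^{k-2}.$$
In other words, $\pi^*_{ij}(x)\gg\ga^{2-k}x/\cL^k$. Since $k\ge3$ and
$\ga\to0$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3.4}]
Join two elements of the set if their distance is not a de Polignac
number. We must show that this graph has no odd cycle. Suppose that
$h_1,\dots,h_k$ is one.

To obtain consecutive primes we use the device of \cite{BFT15}.
Consider the integers $h$ between $\min h_i$ and $\max h_i$ that
differ from all the $h_i$. To each of them assign its own prime
$p_h>\max h_i-\min h_i$. Let $Q=\prod p_h$, and choose $c$ with
$c\equiv-h\pmod{p_h}$ for all these $h$. The forms $Qn+c+h_i$ are
admissible, and the numbers $Qn+c+h$ are composite for large $n$.

By Theorem \ref{the:3.3} there is an edge of the cycle whose ends are,
for infinitely many $n$, the only primes among the $k$ forms. These
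primes are consecutive. This contradicts the definition of the graph.

For the second assertion take the admissible set
$\{gt:\,0\le t<a+b\}$. The steps $t\mapsto t+a$ modulo $a+b$ form a
cycle of odd length $a+b$. Its edges have length $ga$ or $gb$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3.5}]
Let $\mathcal E$ be the set of positive rationals with only finitely
many representations. It is closed under inversion and does not
contain $1$. Join two positive rationals if their quotient lies in
$\mathcal E$.

Suppose that this graph has an odd cycle. After scaling, its vertices
are distinct positive integers $g_1,\dots,g_k$. The forms $g_in-1$ are
pairwise non-proportional, and they are admissible because $n=0$ is
never a root. By Theorem \ref{the:3.3} there is an edge $ij$ such that
$p=g_in-1$ and $p'=g_jn-1$ are both prime infinitely often. But
$(p+1)/(p'+1)=g_i/g_j\in\mathcal E$, a contradiction.

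Hence no product of an odd number of elements of $\mathcal E$ equals
$1$. There is therefore a homomorphism to $\{\pm1\}$, defined on the
group generated by $\mathcal E$, that takes the value $-1$ on
$\mathcal E$. Since the circle group is divisible, it extends to the
required homomorphism $\omega$.
\end{proof}

\end{document}
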